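\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
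\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\rK}{\mathrm K}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dbb}[1]{[\![#1]\!]}
\newcommand{\dpp}[1]{(\!(#1)\!)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[An unfolding criterion for equivariant F-bundles]{An unfolding criterion for equivariant F-bundles and application to flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an equivariant F-bundle to have a maximal unfolding. It replaces the generation condition of Hertling--Manin and Hinault--Li--Yu--Zhang--Zhang by generation under an almost commutative algebra of operators. We classify the maximal unfoldings with regular spectral algebra. When generation holds generically and the spectral algebra is normal, we reduce existence to linear problems along finitely many divisors. As an application, we construct the big equivariant quantum $D$-module of a flag variety from the small one without inverting the equivariant parameters.
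\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The genus zero Gromov--Witten invariants of a smooth projective variety $X$ define a flat connection over a formal neighborhood of the origin in $H^*(X)$, the big quantum $D$-module. Its restriction to $H^2(X)$, the small quantum $D$-module, is much easier to compute. One therefore wants to know when a small connection extends to a big one, and in how many ways.

Kontsevich and Manin \cite{KM} proved a reconstruction theorem for varieties whose cohomology is generated by divisors. Hertling and Manin \cite{HM} turned it into a theorem on meromorphic connections: a universal unfolding exists if some vector satisfies an injectivity condition (IC) and a generation condition (GC). Reichelt \cite{Rei} treated logarithmic poles. Iritani \cite{Iri08} and Givental \cite{Giv15} described the extension by exponentiating differential operators. Without (GC), extensions have been constructed in special situations, for example at semisimple points with coalescing eigenvalues \cite{Sab}.

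Hinault, Li, Yu, Zhang and Zhang \cite{HLYZZ} introduced equivariant F-bundles, which are defined relative to a ring $R$ of equivariant parameters. They showed that a maximal unfolding is unique as soon as (GC) holds over $\Frac(R)$, and deduced big mirror symmetry for flag varieties. Li, Liu, Yu and Zhang \cite{LLYZ} then proved convergence and generic semisimplicity for these varieties. In both applications the unfolding itself is supplied by geometry. Indeed, the existence theorem of \cite{HLYZZ} requires (GC) over $R$, and this fails along a divisor already for $\Gr(2,4)$.

In this paper we determine when a maximal unfolding exists. The answer cannot be read from the residues of the connection, nor from any fixed finite jet of it (Example~\ref{ex:jets}). Our main observation is that the connection operators may be supplemented by any operators which, together with them, generate an algebra that is commutative modulo $u$.

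\subsection{Main results}

Let $\bbk$ be a field of characteristic zero, $R$ a nonzero commutative $\bbk$-algebra, and $\cO=R\dbb{t_1,\dots,t_d}$. An equivariant F-bundle $\cF$ has an underlying (T)-structure. This is a free $\cO\dbb u$-module $\cH$ of finite rank, with a flat $R$-linear connection $\nabla_1,\dots,\nabla_d$ that has simple poles at $u=0$. There is also an operator $\Theta=\nabla_{u^2\partial_u}$, which need not be $R$-linear (see Section~\ref{sec:eq}). We call $\Theta$, the $u\nabla_i$ and the elements of $\cO\dbb u$ the \emph{structure operators}.

Put $E=\cH/u\cH$ and $H=E/(t)E$. Let $C_i$ and $\rK$ be the operators induced on $E$ by $u\nabla_i$ and $\Theta$, and let $\cZ$ be the commutant of the $C_i$ in $\End_\cO(E)$. We fix a framing of the (T)-structure, so that $E=H\dbb t$. For $v\in H$, let $\mu_v\colon R^d\to H$ send the $i$-th basis vector to $C_i(0)v$. If $\mu_v$ is bijective, then $\cF$ is \emph{maximal} with cyclic vector $v$. We use the following conditions, the last two when $R$ is a domain.
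\begin{itemize}[leftmargin=4em]
\item[(IC)] $\mu_v$ is injective.
\item[(GC)] $v$ generates $H$ under $R$ and the $C_i(0)$.
\item[(GC$'$)] The same holds over $\Frac(R)$.
\item[(GC$''$)] $v$ generates $E\otimes\Frac(\cO)$ under $\Frac(\cO)$ and the $C_i$.
\end{itemize}
The first three are those of \cite{HLYZZ}. We have (GC) $\Rightarrow$ (GC$'$) $\Rightarrow$ (GC$''$), and each of these implies that $\cZ$ is commutative.

\subsubsection{Unfolding criterion}

An algebra $\cB$ of operators containing $u$ is \emph{almost commutative} if $[u^{-1}\cB,\cB]\subset\cB$. When $u$ is central, this says that $\cB/u\cB$ is commutative. A \emph{presentation} of $\cF$ writes $\cH=\cM/\cJ\cM$, where $\cM$ is a module over such an algebra, $\cJ$ is a right ideal, and the structure operators are induced by elements of $\cB$ (Definition~\ref{def:pres}). Then $\cB$ acts on $E$ through a commutative algebra $\bar\cB$. Our condition is the following.
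\begin{itemize}[leftmargin=4em]
\item[(PC)] $\cF$ has a presentation with $\bar\cB v=E$.
\end{itemize}

\begin{theorem}[Unfolding criterion, Theorem~\ref{thm:main}]\label{intro:main}
Let $\cF$ be an equivariant F-bundle and $v\in H$.
\begin{enumerate}[wide]
\item $\cF$ has a maximal unfolding with cyclic vector $v$ if and only if \textup{(IC)} and \textup{(PC)} hold and $\coker\mu_v$ is free.
\item If the commutant of $C_1,\dots,C_d,\rK$ in $\End_\cO(E)$ is commutative, then such an unfolding is unique up to a unique isomorphism.
\end{enumerate}
Every framing of $\cF$ extends uniquely to such an unfolding.
\end{theorem}

Condition (PC) includes a constraint on the $u$-direction:
\begin{itemize}[leftmargin=4em]
\item[(DC)] The coefficient of $u^m$ in $\nabla_{u^2\partial_u}-u^2\partial_u$ is a differential operator over $R$ of order at most $m$.
\end{itemize}
Conditions (GC) and (DC) together imply (PC), so we recover the main theorem of \cite{HLYZZ}. Example~\ref{ex:DC} shows that (DC) has to be added to the existence statement there. It holds in quantum cohomology, and the mirror theorem of \cite{HLYZZ}, which uses only uniqueness, is not affected. Condition (PC) also covers generation with the help of $\rK$, Gauss--Manin systems, and generation by shift operators.

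The substance of Theorem~\ref{intro:main}(1) is the sufficiency of (PC), since for necessity one may take $\cM$ to be the unfolding itself. The next two theorems give stronger converses, in which $\cM$ disappears. The \emph{spectral algebra} of a maximal unfolding is the $\cO$-algebra spanned by its Higgs field over the original base. For the big quantum $D$-module it is the small quantum cohomology ring.

\begin{theorem}[Classification, Theorem~\ref{thm:class}]\label{intro:class}
Suppose that $R$ is finitely generated, \textup{(IC)} holds and $\coker\mu_v$ is free. There is a natural bijection between
\begin{enumerate}[wide]
\item isomorphism classes of maximal unfoldings of $\cF$ with cyclic vector $v$ whose spectral algebra is a regular ring, and
\item maximal almost commutative algebras $\cB$ on $\cH$ that contain the structure operators, with $\bar\cB$ regular and $\bar\cB v=E$.
\end{enumerate}
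\end{theorem}

If $\cZ$ is commutative, there is a largest almost commutative algebra $\cN(\cH)$ on $\cH$ containing $\cO\dbb u$ and the $u\nabla_i$. It is defined by linear conditions (Definition~\ref{def:N}). For a height one prime $\fp\subset\cO$, write $\cH_\fp$ and $E_\fp$ for the base changes to the completed local ring.

\begin{theorem}[Criterion in codimension one, Theorem~\ref{thm:normal}]\label{intro:normal}
Suppose that $R$ is a noetherian normal domain, \textup{(GC$''$)} holds and the ring $\cZ$ is normal. Then $\cF$ has a maximal unfolding with cyclic vector $v$ if and only if
\begin{enumerate}[wide,label=\textup{(\alph*)}]
\item \textup{(IC)} and \textup{(DC)} hold and $\coker\mu_v$ is free, and
\item $v$ generates $E_\fp$ under $\cN(\cH_\fp)$ for every height one prime $\fp\subset\cO$.
\end{enumerate}
Condition \textup{(b)} is automatic for all but finitely many $\fp$.
\end{theorem}

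If $\cZ$ is not normal, (a) and (b) remain sufficient, but (b) is no longer necessary (Example~\ref{ex:node}). In that case our only exact criteria are Theorem~\ref{intro:main} and the pole test of Lemma~\ref{lem:pole}.

We regard unfoldings as families of lattices, following Barannikov \cite{Bar}, and construct them by applying operators $\exp(sb/u)$ with $b\in\cB$. This extends the method of \cite{Iri08,Giv15}. The converses rest on a normal form (Proposition~\ref{prop:normal}): if the spectral algebra $\cC$ is regular, the lattices are $e^{f/u}\cC\dbb u$ up to a $\bbk\dbb u$-linear automorphism. For semisimple $\cC$, this is the transitivity of the Givental group \cite{Giv01,ABLR}. That differential operators stabilize the constant theory was found by Dotsenko, Shadrin and Vallette \cite{DSV}.

\subsubsection{Application to flag varieties}

Let $G$ be a simply connected complex simple group and $X=G/P$. The quantized Coulomb branch algebra $\cA_G$ acts on the small $G$-equivariant quantum $D$-module $\cH$ of $X$ by shift operators \cite{GMP,CCL}. These operators supply the generators that are missing from (GC).

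\begin{theorem}[Reconstruction for flag varieties, Theorem~\ref{thm:flag}]
The small $G$-equivariant F-bundle of $X$ satisfies \textup{(PC)} with $\cM=\cH$. For suitable shift operators $b_1,\dots,b_\ell$, the lattice
\[\exp\Big(u^{-1}\sum_j s_jb_j\Big)\cH\dbb s\]
is a maximal unfolding, uniquely isomorphic to the big equivariant F-bundle.
\end{theorem}

This is a non-abelian counterpart of Iritani's construction for toric varieties \cite{Iri17,Iri17b}.

\section{(T)-structures and equivariant F-bundles}

All operators are $\bbk$-linear. The letters $s,x,z$ denote finite lists of variables, and $M\dbb z_+$ denotes the series without constant term. An operator on $M$ acts on $M\dbb z$ coefficientwise.

\subsection{Unfoldings as lattices}

In this subsection, $\cO$ is any commutative $\bbk$-algebra with commuting derivations $\partial_1,\dots,\partial_d$. A \emph{(T)-structure} over $\cO$ is a module $\cH=E\dbb u$, where $E=\bigoplus_{a=1}^n\cO e_a$, with commuting operators
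\[\nabla_i\in\partial_i+u^{-1}\End_\cO(E)\dbb u\quad\text{on}\quad V=E\dpp u.\]

An operator $P$ on $V$ or $V\dbb s$ is \emph{pole-free} if it preserves $\cH$ or $\cH\dbb s$. It is \emph{tame} if both $P$ and $[u^{-1},P]$ are pole-free. A tame operator preserves $u\cH$, so it induces an operator $\bar P$ on $E$, its \emph{symbol}. The symbols $C_i$ of the $u\nabla_i$ form the Higgs field.

We shall use two elementary facts. First, let $P$ be tame, and let $T$ be pole-free and commute with $u$. Since $[P,u^{-1}T]=u^{-1}[P,T]-[u^{-1},P]T$, we have
\begin{equation}\label{eq:symbol}
[P,u^{-1}T]\text{ is pole-free}\iff[\bar P,\bar T]=0.
\end{equation}
Second, let $\mathfrak a$ be a vector space of commuting operators. By polarization, $e^{-Y}Pe^Y$ is pole-free for all $z$ and all $Y\in\mathfrak a\dbb z_+$ if and only if $P$ and its iterated commutators with elements of $\mathfrak a$ are pole-free.

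\begin{definition}
An \emph{unfolding} of $\cH$ in the variables $s=(s_1,\dots,s_\ell)$ is a submodule
\[\Lambda=L\,\cH\dbb s\subset V\dbb s,\qquad L\in1+\End_\cO(E)\dpp u\dbb s_+,\]
that is stable under all $u\nabla_i$ and $u\partial_{s_j}$. We call $L$ a \emph{frame} of $\Lambda$.
\end{definition}

Such a $\Lambda$ is a (T)-structure over $\cO\dbb s$ that restricts to $\cH$ at $s=0$. Conversely, parallel transport in the $s$-directions identifies any such (T)-structure with a unique $\Lambda$. So this is the usual notion of unfolding.

Solving degree by degree in $s$, one finds a unique frame $L$ such that $L-1$ involves only negative powers of $u$. We call it \emph{normalized}, write $L=1+u^{-1}S+O(u^{-2})$, and call $S$ the \emph{potential}. The matrix $L^{-1}\partial_{s_j}L$ has only negative powers of $u$ and at most a simple pole. Hence
\begin{equation}\label{eq:ode}
\partial_{s_j}L=u^{-1}L\,\partial_{s_j}S,\qquad[\partial_{s_i}S,\partial_{s_j}S]=0.
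\end{equation}
For $a\in(\cO\dbb z_+)^\ell$, the chain rule shows that $L(a)$ is the normalized frame of an unfolding in the variables $z$. We call it a \emph{pullback} of $\Lambda$.

Fix $v\in E$. An unfolding in $x=(x_1,\dots,x_n)$ is \emph{standard} if $Sv=x$, where we identify $x$ with $\sum x_ae_a$. For $\xi\in E$, let $\partial_\xi$ be the derivative with respect to $x$ in the direction $\xi$.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[wide]
\item If the vectors $\partial_{s_j}S(0)v$ span $E$, then some pullback of $\Lambda$ is standard.
\item For a standard unfolding, $\cC=\{\partial_\xi S(0):\xi\in E\}$ is its own commutant in $\End_\bbk(E)$. It is a commutative $\cO$-algebra, and $c\mapsto cv$ identifies it with $E$. We call $\cC$ the \emph{spectral algebra}.
\item Let $\Lambda_1,\Lambda_2$ be standard unfoldings that are stable under a set $\Sigma$ of tame operators on $V$. Suppose that no nonzero element of $\End_\cO(E)$ kills $v$ and commutes with the symbols of $\Sigma$. Then $\Lambda_1=\Lambda_2$.
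\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a linear substitution gives $Sv=x+O(x^2)$, and we apply the formal inverse function theorem.

For (2), the operators $c_\xi=\partial_\xi S(0)$ commute and satisfy $c_\xi v=\xi$. If $T$ commutes with all of them, then $T\xi=c_\xi Tv=c_\xi c_{Tv}v=c_{Tv}\xi$. So $T\in\cC$.

For (3), suppose that the potentials differ. Let $\epsilon$ be the lowest nonzero homogeneous part of $S_2-S_1$, of degree $m$. By \eqref{eq:ode}, we have $L_2\equiv L_1(1+u^{-1}\epsilon)$ modulo $(x)^{m+1}$. Hence, for $P\in\Sigma$,
\[L_2^{-1}PL_2-L_1^{-1}PL_1\equiv[P,u^{-1}\epsilon]\pmod{(x)^{m+1}}.\]
The left side is pole-free, so $[\bar P,\epsilon]=0$ by \eqref{eq:symbol}. Also $\epsilon v=0$. Thus $\epsilon=0$, a contradiction.
\end{proof}

\subsection{Equivariant F-bundles}\label{sec:eq}

Now let $\cO=R\dbb t$, and fix a trivialization $\cH/(t)\cH=H\dbb u$. Then $\cH$ is an unfolding of $H\dbb u$, regarded as a (T)-structure over $R$ with no derivations. Let $\Gamma(t)$ be its normalized frame and $A(t)$ its potential. We trivialize $\cH$ by $\Gamma$, so that
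\[E=H\dbb t,\qquad\nabla_i=\Gamma^{-1}\circ\partial_i\circ\Gamma=\partial_i+u^{-1}\partial_iA.\]
An unfolding $\Lambda$ of $\cH$ is also an unfolding of $H\dbb u$, with normalized frame $\Gamma'=\Gamma L$ and potential $A'=A+S$.

We recall the definition from \cite[\S2.4]{HLYZZ}. Choose a $\bbk$-basis $(\lambda_k)$ of $R$, and put $\psi_i=\sum_k\lambda_kt_{i,k}$, with new variables $\mathbf t=(t_{i,k})$. The substitution $t=\psi$ turns $\cH$ into a $\bbk$-linear (T)-structure $H\dbb{\mathbf t,u}$. An \emph{equivariant F-bundle} $\cF$ is a flat extension of this connection to the $u$-direction, of the form
\[\nabla_{u^2\partial_u}=u^2\partial_u+U,\qquad U=\sum_{m\ge0}u^mU_m,\quad U_m\in\End_\bbk(H)\dbb{\mathbf t}.\]
The trivialization is a \emph{framing} of $\cF$ if $U_m=0$ for $m\geq2$. Condition (DC) says that the coefficients of $U_m$ are differential operators of order at most $m$ on the $R$-module $H$.

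\begin{lemma}\label{lem:dict}
\begin{enumerate}[wide]
\item An equivariant F-bundle with underlying (T)-structure $\cH$ is the same as an operator $\Theta_0\in u^2\partial_u+\End_\bbk(H)\dbb u$ such that
\begin{equation}\label{eq:star}
\Gamma(a)^{-1}\Theta_0\Gamma(a)\text{ is pole-free for all $z$ and all }a\in(R\dbb z_+)^d.
\end{equation}
\item Put $\Theta=\Gamma^{-1}\Theta_0\Gamma$. Then \eqref{eq:star} holds if and only if $\Theta$ and its iterated commutators with the operators $r\nabla_i$, $r\in R$, are pole-free.
\item Condition \textup{(DC)} is equivalent to \eqref{eq:star} with $\Gamma(a)$ replaced by $e^{b/u}\Gamma(a)$, for all $b\in R\dbb z_+$. It is also equivalent to the condition in \textup{(2)} with the operators $u^{-1}r$ allowed as well.
\end{enumerate}
\end{lemma}

\begin{proof}
Flatness says that $\Gamma(\psi)\nabla_{u^2\partial_u}\Gamma(\psi)^{-1}$ is independent of $\mathbf t$. Call it $\Theta_0$. The only constraint on $\Theta_0$ is that $\Gamma(\psi)^{-1}\Theta_0\Gamma(\psi)$ be pole-free. This can be tested with all but finitely many $t_{i,k}$ set to zero, so it follows from \eqref{eq:star}. Conversely, every $a$ is obtained from $\psi$ by substituting elements of $\bbk\dbb z_+$ for the $t_{i,k}$, almost all of which vanish modulo a given power of $(z)$. This proves (1).

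For (2), put $X=\sum a_i\partial_i$ and $Y=\sum a_i\nabla_i$. Taylor's formula gives
\[e^{-Y}\Theta e^Y=e^{-X}\,\Gamma(t+a)^{-1}\Theta_0\Gamma(t+a)\,e^X,\]
and $e^{\pm X}$ is pole-free. So \eqref{eq:star}, applied in the variables $(t,z)$, implies that the left side is pole-free. The converse follows by setting $t=0$. Now polarize.

For (3), conjugation by $e^{b/u}$ sends $u^2\partial_u$ to $u^2\partial_u-b$, and $U$ to $\sum_j(-\ad b)^jU/(j!\,u^j)$. This gives the first equivalence. The second follows as in (2).
\end{proof}

Thus an unfolding of $\cF$ is an unfolding of $\cH$ for which $\Gamma'$ satisfies \eqref{eq:star} with the same $\Theta_0$. Isomorphisms between unfoldings of $\cF$ are those of the underlying (T)-structures, and they may involve a change of variables. Condition \eqref{eq:star} mentions no basis of $R$, so we do not need $R$ to have countable dimension.

Let $\cF'$ be a maximal unfolding of $\cF$ with cyclic vector $v$. Then $x=A'v$ is a coordinate system on its base, the \emph{flat coordinates}. We write $\bG(x)$ and $\bA(x)$ for $\Gamma'$ and $A'$ in these coordinates. In particular $\bA(x)v=x$ and $\Gamma=\bG(Av)$.

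\begin{lemma}\label{lem:max}
\begin{enumerate}[wide]
\item We have $\partial_v\bA=1$, and both $\cF'$ and $\cF$ satisfy \textup{(DC)}.
\item $\Gamma^{-1}\bG(Av+x)$ is the normalized frame of a standard unfolding $\Lambda(\cF')$ of $\cH$, all of whose pullbacks are stable under $\Theta$.
\item Two maximal unfoldings with cyclic vector $v$ are isomorphic if and only if they give the same standard unfolding. The isomorphism is then unique.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in H$, we have $(\partial_v\bA)\xi=(\partial_v\bA)(\partial_\xi\bA)v=(\partial_\xi\bA)v=\xi$. Hence $\bG(x+bv)=e^{b/u}\bG(x)$ by \eqref{eq:ode}, and (1) follows from Lemma~\ref{lem:dict}(3).

The unfolding in (2) is the inverse image of $\cF'$ under $(t,x)\mapsto Av+x$. Its potential is $\bA(Av+x)-A$, so it is standard. The stability is \eqref{eq:star} for $\cF'$, in the variables $(t,z)$.

For (3), an isomorphism of unfoldings is the identity on $H\dbb u$ and commutes with parallel transport. So it amounts to a change of variables $f$, equal to the identity on $s=0$, with $\Gamma_1'=\Gamma_2'\circ f$. This forces $A_1'v=(A_2'v)\circ f$, so $f$ must be the identity in flat coordinates. That map is the identity on $s=0$, because both systems of flat coordinates restrict to $Av$. Hence an isomorphism exists exactly when $\bG_1=\bG_2$. Finally, $\bG$ is the frame in (2) at $t=0$.
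\end{proof}

The spectral algebra of $\cF'$ is that of $\Lambda(\cF')$.

\subsection{Almost commutative algebras}

\begin{definition}
Let $\cM$ be a $\bbk[u]$-module on which $u$ is injective. An \emph{almost commutative algebra on $\cM$} is a $\bbk$-algebra $\cB$ of operators on $\cM[u^{-1}]$ that contains $u$, preserves $\cM$, and satisfies $[u^{-1}\cB,\cB]\subset\cB$.
\end{definition}

The identities $u^{-1}bu=b+[u^{-1},b]u$ and $ubu^{-1}=b-u[u^{-1},b]$ show that $[u^{-1},\cB]\subset\cB$ implies $u\cB=\cB u$. By the Leibniz rule, the last condition of the definition is therefore equivalent to
\begin{equation}\label{eq:gens}
[u^{-1},b]\in\cB\quad\text{and}\quad[b,b']\in u\cB
\end{equation}
for all $b,b'$ in a set of generators. The Leibniz rule also gives
\begin{equation}\label{eq:filt}
[u^{-1}\cB,u^m\cB]\subset u^m\cB\qquad(m\in\mathbb Z).
\end{equation}

Let $\cH$ be a (T)-structure over any $\cO$. By \eqref{eq:gens}, the algebra $\cD$ generated by $\cO\dbb u$ and the $u\nabla_i$ is almost commutative.

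\begin{definition}\label{def:N}
For a set $\fh$ of operators on $V$, let $\cN_\fh$ be the space of operators $P$ on $V$ such that $P$ and all its iterated commutators with elements of $\fh$ are pole-free. We put $\cN(\cH)=\cN_\fh$ for $\fh=u^{-1}\cO\cup\{\nabla_1,\dots,\nabla_d\}$.
\end{definition}

The next lemma is modeled on the transitivity of relative locality in quantum field theory \cite{Bor}.

\begin{lemma}\label{lem:N}
Suppose that $u^{-1}\in\fh$, that $\fh$ commutes with $u$, and that $u\fh$ lies in some almost commutative algebra on $\cH$. If the symbols of $u\fh$ have a commutative commutant in $\End_\bbk(E)$, then $\cN_\fh$ is the largest almost commutative algebra on $\cH$ containing $u\fh$.
\end{lemma}

\begin{proof}
Every almost commutative algebra containing $u\fh$ lies in $\cN_\fh$. By the Leibniz rule, $\cN_\fh$ is an algebra, and $[u^{-1},\cN_\fh]\subset\cN_\fh$ by definition. By \eqref{eq:symbol}, the symbols of its elements lie in the commutant, so they commute. Hence $u^{-1}[P,Q]$ is pole-free for all $P,Q\in\cN_\fh$. For $X\in\fh$ we have
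\[[X,u^{-1}[P,Q]]=u^{-1}[[X,P],Q]+u^{-1}[P,[X,Q]].\]
So the span of these operators is stable under $\ad\fh$, and therefore lies in $\cN_\fh$. This proves \eqref{eq:gens}.
\end{proof}

In particular, if $\cZ$ is commutative, then $\cN(\cH)$ is the largest almost commutative algebra on $\cH$ containing $\cD$.

\begin{lemma}\label{lem:theta}
Let $\cF$ be an equivariant F-bundle with $\cZ$ commutative. Let $\fh'$ consist of the operators $u^{-1}r$, $u^{-1}t_i$ and $r\nabla_i$, for $r\in R$. Then $\cN(\cH)=\cN_{\fh'}$, and \textup{(DC)} holds if and only if $\Theta\in\cN(\cH)$.
\end{lemma}

\begin{proof}
An $R[t]$-linear endomorphism of $H\dbb t$ is $(t)$-adically continuous, hence $\cO$-linear. So Lemma~\ref{lem:N} applies to $\fh'$, and $\cN_{\fh'}$ is also the largest almost commutative algebra containing $\cD$.

Consider the span of $\cO$, $\Theta$, and the iterated commutators of $\Theta$ with the $u^{-1}r$ and $r\nabla_i$. We have $[u^{-1}t_j,\Theta]=t_j$ and $[u^{-1}t_j,r\nabla_i]=-\delta_{ij}u^{-1}r$. By the Jacobi identity, this span is stable under $\ad\fh'$. Now apply Lemma~\ref{lem:dict}(3).
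\end{proof}

\section{Unfolding of equivariant F-bundles}

\subsection{Construction of unfoldings}

In this subsection we attach unfoldings to a presentation. The statements about (T)-structures hold over any $\cO$.

\begin{definition}\label{def:pres}
A \emph{presentation} of a (T)-structure $\cH$ consists of an almost commutative algebra $\cB$ on a module $\cM$ and a $\bbk[u^{\pm1}]$-linear map $\pi\colon\cM[u^{-1}]\to V$ with $\pi(\cM)=\cH$, such that:
\begin{itemize}[leftmargin=3em]
\item[(P1)] every $P\in\cD$ has a lift $\tilde P\in\cB$, that is, $\pi\tilde P=P\pi$;
\item[(P2)] $\cM\cap\ker\pi=\cJ\cM$, where $\cJ=\{y\in\cB:\pi y=0\}$.
\end{itemize}
It is a presentation of an equivariant F-bundle $\cF$ if $\Theta$ also has a lift in $\cB$.
\end{definition}

Any almost commutative algebra on $\cH$ containing $\cD$ is a presentation of $\cH$, with $\pi=\mathrm{id}$. In general $E=\cM/(u\cB+\cJ)\cM$, and $u\cB+\cJ$ is a two-sided ideal. So each $b\in\cB$ induces an operator $\bar b$ on $E$. These operators form a commutative algebra $\bar\cB$. It contains $\cO$, so they are $\cO$-linear.

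\begin{proposition}\label{prop:flow}
Given a presentation of $\cH$ and $b_1,\dots,b_\ell\in\cB$, put $g=\exp(u^{-1}\sum s_jb_j)$. Then
\[\Lambda=\pi\big(g\,\cM\dbb s\big)\]
is an unfolding of $\cH$ with $\partial_{s_j}S(0)=\bar b_j$. For a presentation of $\cF$, it is an unfolding of $\cF$.
\end{proposition}

\begin{proof}
Put $\cM'=g\cM\dbb s\subset\cM[u^{-1}]\dbb s$ and $X=u^{-1}\sum s_jb_j$. Let $\cB'$ be the algebra generated by $\cB$ and the $u\partial_{s_j}$. By \eqref{eq:gens}, we have $[u^{-1}\cB',\cB']\subset\cB'$. By \eqref{eq:filt}, we have $g^{-1}\cB g\subset\cB\dbb s$, $g^{-1}ug\in\cB\dbb su$, and
\[g^{-1}\circ\partial_{s_j}\circ g=\partial_{s_j}+\sum_{m\ge0}\frac{(-\ad X)^m}{(m+1)!}(u^{-1}b_j)\in\partial_{s_j}+u^{-1}\cB\dbb s.\]
Hence $\cB'$ preserves $\cM'$. By (P1), $\Lambda$ is an $\cO\dbb{u,s}$-module stable under the $u\nabla_i$ and $u\partial_{s_j}$.

Next we find a frame. Lift $e_a$ to $w_a\in\cM$, and define $L$ by $Le_a=\pi(gw_a)$. Then $L\equiv1$ modulo $(s)$, and $L\cH\dbb s\subset\Lambda$. For the reverse inclusion, take $w\in\cM\dbb s$. By (P1) and (P2), we can write
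\[w(0)=\sum_a\tilde f_aw_a+\sum_iy_iw_i',\qquad f_a\in\cO\dbb u,\quad y_i\in\cJ,\quad w_i'\in\cM.\]
The element $gw-\sum\tilde f_agw_a-\sum y_igw_i'$ lies in $\cM'$ and vanishes at $s=0$, so it lies in $(s)\cM'$. Applying $\pi$ gives $\Lambda\subset L\cH+(s)\Lambda$. Iterating, we get $\Lambda=L\cH\dbb s$. At $s=0$ we have $u\partial_{s_j}(Le_a)=\pi(b_jw_a)$, whence $\partial_{s_j}S(0)=\bar b_j$.

Finally, suppose that $\Theta$ has a lift in $\cB$. The operators $r\nabla_i$ and $r\partial_{s_j}$ have lifts in $u^{-1}\cB'$. So $\Theta$ and its iterated commutators with them have lifts in $\cB'$, and therefore preserve $\Lambda$. By Lemma~\ref{lem:dict}(2), applied over $R\dbb{t,s}$, the frame $\Gamma'$ satisfies \eqref{eq:star}.
\end{proof}

\subsection{Unfolding criterion for equivariant F-bundles}

\begin{theorem}[Unfolding criterion]\label{thm:main}
Let $\cF$ be an equivariant F-bundle and $v\in H$.
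\begin{enumerate}[wide]
\item $\cF$ has a maximal unfolding with cyclic vector $v$ if and only if \textup{(IC)} and \textup{(PC)} hold and $\coker\mu_v$ is free.
\item If the commutant $\cZ'$ of $C_1,\dots,C_d,\rK$ in $\End_\cO(E)$ is commutative, then such an unfolding is unique up to a unique isomorphism.
\end{enumerate}
Every framing of $\cF$ extends uniquely to such an unfolding.
\end{theorem}

\begin{proof}
Suppose that the conditions in (1) hold. Complete the vectors $C_i(0)v$ to a basis of $H$ by $\gamma_1,\dots,\gamma_\ell$, and choose $b_j\in\cB$ with $\bar b_jv=\gamma_j$. The unfolding given by Proposition~\ref{prop:flow} is maximal with cyclic vector $v$.

Conversely, let $\cF'$ be a maximal unfolding, with (T)-structure $\cH'$ over $R\dbb{t,s}$. The $C_i(0)v$ are part of a basis of $H$, so (IC) holds and $\coker\mu_v$ is free. The Higgs field of $\cH'$ has a cyclic vector, so its commutant is commutative. By Lemmas~\ref{lem:max}(1) and~\ref{lem:theta}, the almost commutative algebra $\cB=\cN(\cH')$ contains the structure operators of $\cF'$. Take $\cM=\cH'$, and let $\pi$ be the restriction to $s=0$. Then $s_j\in\cJ$, so (P2) holds, and we have a presentation of $\cF$. The algebra $\bar\cB$ contains the spectral algebra, so $\bar\cB v=E$.

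For (2), let $\cF_1,\cF_2$ be two such unfoldings, and let $\cC$ be the spectral algebra of $\cF_1$. By flatness, $\cC\subset\cZ'$. Since $\cZ'$ is commutative and $\cC$ is its own commutant, $\cC=\cZ'$. So no nonzero element of $\cZ'$ kills $v$. Lemma~\ref{lem:standard}(3), with $\Sigma=\{u\nabla_i,\Theta\}$, gives $\Lambda(\cF_1)=\Lambda(\cF_2)$. We conclude by Lemma~\ref{lem:max}(3).

In a framing of $\cF$, the operator $\Theta_0-u^2\partial_u$ has degree at most one in $u$. The only framing of the unfolded (T)-structure that extends it is given by $\Gamma'$. Since $\Gamma'$ and its inverse involve no positive powers of $u$, the operator $\Gamma'^{-1}\Theta_0\Gamma'-u^2\partial_u$ also has degree at most one, after any substitution for the variables. So this is a framing of the unfolding.
\end{proof}

\begin{example}\label{ex:PC}
Condition (PC) holds in the following cases.
\begin{enumerate}[wide]
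\item Suppose that (GC) and (DC) hold. Then $v$ generates $E$ under $\cO$ and the $C_i$, by Nakayama's lemma. By Lemma~\ref{lem:theta}, we may take $\cB=\cN(\cH)$.
\item Suppose that $[\Theta,r]=u\delta(r)$ for a derivation $\delta$ of $R$, as in quantum cohomology. By \eqref{eq:gens}, the structure operators generate an almost commutative algebra. So it suffices that $v$ generate $H$ under $R$, the $C_i(0)$ and $\rK(0)$. For $R=\bbk$, this is the generation condition of \cite{HM}.
\item Let $Y$ be a smooth affine variety with a volume form $\Omega$, and let $\cM$ be the ring $\bbk[Y]\otimes_\bbk\cO\dbb u$. Let $\cB$ be generated by $\cM$ and the operators $u\delta$, where $\delta$ is a derivation of $\cM$ with $\delta u\in\bbk u$. It is almost commutative by \eqref{eq:gens}. The Brieskorn lattice of a closed one-form $\alpha$ is
\[\cM\Big/\sum_\xi\big(u\xi+u\operatorname{div}_\Omega\xi+\alpha(\xi)\big)\cM,\]
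where $\xi$ runs over the vector fields on $Y$. When this module is free of finite rank, we obtain a presentation of its Gauss--Manin connection in which $[\Omega]$ generates. The $B$-model of \cite[\S4.2]{HLYZZ} is of this form.
\end{enumerate}
\end{example}

\begin{example}\label{ex:DC}
Condition (DC) cannot be omitted from Example~\ref{ex:PC}(1). Let $R=\bbk[\lambda]$, $H=R^2$ and $d=1$. Define $N$ by $Ne_1=e_2$ and $Ne_2=0$, and put
\[\nabla_1=\partial_t+u^{-1}N,\qquad\Theta_0=u^2\partial_u+N\partial_\lambda.\]
Then $\Gamma(a)=1+u^{-1}aN$ and $\Gamma(a)^{-1}\Theta_0\Gamma(a)=\Theta_0-aN$. So this is an equivariant F-bundle. The vector $e_1$ satisfies (IC) and (GC), and $\coker\mu_{e_1}$ is free. But $U_0$ is not $R$-linear, so there is no maximal unfolding, by Lemma~\ref{lem:max}(1).

Thus \cite[Theorem 1.1(1)]{HLYZZ} needs the hypothesis (DC). The reason is that the solution of the flatness equation in \cite[Lemma 3.1(1)]{HLYZZ} may have poles in $u$.
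\end{example}

\subsection{Regular spectral algebras}

In this subsection we prove the normal form and the classification. For a commutative $\bbk$-algebra $\cC$, put $\cC^e=\cC\otimes_\bbk\cC$, regarded as a $\cC$-module through the left factor. Let $I$ be the kernel of the multiplication $\cC^e\to\cC$.

\begin{lemma}\label{lem:ext}
Let $\cC$ be a regular noetherian $\bbk$-algebra that is complete for an ideal $\fj$, with $\cC/\fj$ either artinian or finitely generated over $\bbk$. For $p\geq1$, every $\cC$-linear map $\Sym^p_{\cC^e}I\to\cC$ is the composite of the natural map to $\cC^e$ with a $\cC$-linear map $\cC^e\to\cC$.
\end{lemma}

\begin{proof}
For a smooth $\bbk$-algebra, $I$ is locally generated by a regular sequence. Hence $\Sym^p_{\cC^e}I=I^p$ by \cite{Mic}, and $Q=\cC^e/I^p$ is a projective $\cC$-module. By Popescu's theorem \cite{Pop}, a regular noetherian algebra over a field of characteristic zero is a filtered colimit of smooth algebras. So in our case $\Sym^p_{\cC^e}I=I^p$ and $Q$ is flat.

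We claim that $Q/\fj^NQ$ is projective over $\cC/\fj^N$. In the artinian case, every flat module is projective. In the other case, $1\otimes\fj^{N+p}$ vanishes in $Q/\fj^NQ$. So this algebra is generated over $\cC/\fj^N$ by finitely many nilpotent elements $1\otimes a-a\otimes1$. It is therefore a finite flat module, and the claim follows.

Let $\phi\colon I^p\to\cC$ be $\cC$-linear. The sequence $0\to I^p\to\cC^e\to Q\to0$ is split exact modulo $\fj^N$, so $\phi$ extends to $\rho_N\colon\cC^e\to\cC/\fj^N$. Modulo $\fj^N$, the maps $\rho_{N+1}$ and $\rho_N$ differ by a map $Q\to\cC/\fj^N$, which lifts to $\cC/\fj^{N+1}$ by projectivity. Hence the $\rho_N$ can be chosen compatibly, and their limit extends $\phi$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Let $\cC$ be as in Lemma~\ref{lem:ext}. Let $T\colon\cC^m\to\End_\bbk(\cC)$ be symmetric and $\bbk$-multilinear, and suppose that
\[T(a,y)1=0,\qquad[T(a,y),b]=[T(b,y),a]\qquad(a,b\in\cC,\ y\in\cC^{m-1}).\]
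Then there is $r\in\End_\bbk(\cC)$ such that $T(x,\dots,x)=D(x)-D(x)1$, where $D(x)=(-\ad x)^mr$ and the element $D(x)1\in\cC$ acts by multiplication.
\end{lemma}

\begin{proof}
Put $F(a_1,\dots,a_{m+1})=T(a_1,\dots,a_m)a_{m+1}$. Applying the second hypothesis to $1$ shows that $F$ is symmetric. It vanishes when an argument is $1$. Applying the same hypothesis to $c$ gives, with $y$ suppressed,
\begin{equation}\label{eq:cocycle}
F(a,bc)-bF(a,c)=F(b,ac)-aF(b,c).
\end{equation}

Write $\delta a=1\otimes a-a\otimes1$. The map $c\otimes a\mapsto c\,\delta a$ identifies $\cC\otimes_\bbk(\cC/\bbk)$ with $I$. So $F$ defines a symmetric $\cC$-multilinear form $\hat F$ on $I$. Since $\delta b\,\delta c=\delta(bc)-b\,\delta c-c\,\delta b$, equation \eqref{eq:cocycle} says that
\[\hat F(\delta a,\delta c\,\delta b)=\hat F(\delta c\,\delta a,\delta b).\]
The $\cC$-module $\cC^e$ is spanned by $1$ and the $\delta c$, so $\hat F$ factors through $\Sym^{m+1}_{\cC^e}I$.

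By Lemma~\ref{lem:ext}, there is a $\cC$-linear map $\rho\colon\cC^e\to\cC$ with $\rho(\delta a_1\cdots\delta a_{m+1})=F(a_1,\dots,a_{m+1})$. Put $r(a)=\rho(1\otimes a)$. Precomposing $\rho$ with multiplication by $\delta a$ replaces $r$ by $[r,a]$. Hence
\[T(x,\dots,x)b=[D(x),b]1=D(x)b-b\,D(x)1.\qedhere\]
\end{proof}

For a standard unfolding $\Lambda$, let $\cB(\Lambda)$ be the algebra of operators on $V$ that preserve all pullbacks of $\Lambda$. It contains $\cD$.

\begin{proposition}[Normal form]\label{prop:normal}
Let $\Lambda$ be a standard unfolding, over any $\cO$, whose spectral algebra $\cC$ is as in Lemma~\ref{lem:ext}. Identify $\cH$ with $\cC\dbb u$.
\begin{enumerate}[wide]
\item There is $\Phi\in1+u\End_\bbk(\cC)\dbb u$ such that, modulo any power of $(z)$, the pullbacks of $\Lambda$ in the variables $z$ are exactly the spaces $\Phi e^{f/u}\cH\dbb z$ with $f\in\cC\dbb z_+$.
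\item $\cB(\Lambda)$ is a maximal almost commutative algebra on $\cH$, and its algebra of symbols is $\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
We forget the $\cO$-linear structure. A \emph{series} will mean a formal sum $\sum_jF_j(x,\dots,x)$, where $F_j$ is a symmetric $\bbk$-multilinear map on $\cC^j$. Call a series $L$ with values in $\End_\bbk(\cC)\dpp u$ \emph{admissible} if $L(0)=1$ and, for all $\xi\in\cC$, the series $uL^{-1}\partial_\xi L$ is pole-free and equals multiplication by $\xi$ at $x=u=0$. The normalized frame of $\Lambda$ is admissible.

The following operations preserve both admissibility and the family of spaces $L(f)\cH\dbb z$:
\begin{itemize}
\item right multiplication by a pole-free series with constant term $1$;
\item a substitution $x\mapsto x+O(x^2)$.
\end{itemize}
Write $L\sim_mL'$ if these operations make $L$ agree with $L'$ in degrees at most $m$. Using them, we can make any admissible $L$ normalized, with a potential $S$ such that $S(x)1=x$. Equation \eqref{eq:ode} then holds, for the same reason as before. In particular $L\sim_1e^{x/u}$.

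Suppose that $L\sim_{m-1}e^{x/u}$, with $m\geq2$. We show that $\Psi^{-1}L\Psi\sim_me^{x/u}$ for some $\Psi=1+u^{m-1}r$. We may assume that $L$ agrees with $e^{x/u}$ in degrees below $m$. Normalizing as above does not change these terms, so
\[S=x+\tfrac1{m!}T(x,\dots,x)+O(x^{m+1}),\qquad L=e^{x/u}+\tfrac1{m!\,u}T(x,\dots,x)+O(x^{m+1}).\]
The hypotheses of Lemma~\ref{lem:cocycle} follow from $S(x)1=x$ and from the part of degree $m-1$ of $[\partial_aS,\partial_bS]=0$. Let $r$ and $D$ be given by that lemma. The substitution $x\mapsto x+D(x)1/m!$ shows that
\[L\sim_me^{x/u}+\tfrac1{m!\,u}D(x).\]
On the other hand, $e^{-x/u}\Psi e^{x/u}=1+\sum_{j\geq0}u^{m-1-j}(-\ad x)^jr/j!$. Since $\Psi\equiv1$ modulo $u$, this gives
\[e^{-x/u}\Psi e^{x/u}\Psi^{-1}=Q+\tfrac1{m!\,u}D(x)+O(x^{m+1}),\]
with $Q$ pole-free and $Q(0)=1$. Hence $\Psi e^{x/u}\Psi^{-1}\sim_me^{x/u}+\frac1{m!\,u}D(x)\sim_mL$, as required.

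Conjugation by $\Psi$ preserves admissibility, so we obtain $\Psi_2,\Psi_3,\dots$ inductively. The product $\Phi=\Psi_2\Psi_3\cdots$ converges $u$-adically. Its tail $\Psi_{m+1}\Psi_{m+2}\cdots$ is congruent to $1$ modulo $u^m$, so it maps $e^{f/u}\cH\dbb z$ onto itself modulo $(z)^{m+1}$. This proves (1).

By (1) and polarization, $\Phi^{-1}\cB(\Lambda)\Phi=\cN_\fh$ with $\fh=u^{-1}\cC$. By Lemma~\ref{lem:N}, this is the largest almost commutative algebra containing $\cC$, so it is maximal. Its symbols contain $\cC$ and commute with $\cC$. This proves (2).
\end{proof}

\begin{theorem}[Classification]\label{thm:class}
Suppose that $R$ is finitely generated, \textup{(IC)} holds and $\coker\mu_v$ is free. Then $\cF'\mapsto\cB(\Lambda(\cF'))$ is a bijection between
\begin{enumerate}[wide]
\item isomorphism classes of maximal unfoldings of $\cF$ with cyclic vector $v$ and regular spectral algebra, and
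\item maximal almost commutative algebras $\cB$ on $\cH$ that contain the structure operators, with $\bar\cB$ regular and $\bar\cB v=E$.
\end{enumerate}
\end{theorem}

\begin{proof}
A regular spectral algebra satisfies the hypotheses of Lemma~\ref{lem:ext} with $\fj=(t)$. So the map is well defined, by Proposition~\ref{prop:normal} and Lemma~\ref{lem:max}. It is injective by Lemma~\ref{lem:standard}(3), with $\Sigma=\cB$, and Lemma~\ref{lem:max}(3).

For surjectivity, let $\cB$ be as in (2). Let $\cF'$ be the maximal unfolding $\Lambda=g\cH\dbb s$ constructed from $\cB$ in Theorem~\ref{thm:main}. Its spectral algebra is spanned by the $C_i$ and the $\bar b_j$. So it is contained in $\bar\cB$, and equal to it by Lemma~\ref{lem:standard}(2). Hence $\cB(\Lambda(\cF'))$ is almost commutative. By the maximality of $\cB$, it remains to show that $\cB$ preserves every pullback of $\Lambda(\cF')$.

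Such a pullback has a frame $\Gamma^{-1}\Gamma'(t+a,c)$, where the entries of $a$ and $c$ lie in $\cO\dbb z_+$. The substitution $(t,s)\mapsto(t+a,s+c)$ is the identity modulo $(z)$. So it is the exponential of a derivation $\sum a_i'\partial_i+\sum c_j'\partial_{s_j}$ with coefficients in $\cO\dbb z_+$. With $\cB'$ as in the proof of Proposition~\ref{prop:flow}, put
\[Y=\sum a_i'\nabla_i+\sum c_j'\partial_{s_j}\in u^{-1}\cB'\dbb z_+.\]
The pullback is the restriction of $e^Y\Lambda\dbb z$ to $s=0$. It is stable under $\cB$, because $e^{-Y}\cB e^Y\subset\cB'\dbb z$ preserves $\Lambda\dbb z$.
\end{proof}

\begin{corollary}\label{cor:regular}
Under the same hypotheses, suppose that $\cZ$ is commutative and regular. Then $\cF$ has a maximal unfolding with cyclic vector $v$ if and only if \textup{(DC)} holds and $v$ generates $E$ under $\cN(\cH)$.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:theta} and Theorem~\ref{thm:main}. Conversely, the spectral algebra of a maximal unfolding $\cF'$ is contained in $\cZ$, hence equal to it. So $\cB(\Lambda(\cF'))$ is as in Theorem~\ref{thm:class}(2), and it is contained in $\cN(\cH)$.
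\end{proof}

\subsection{Criterion in codimension one}

In this subsection $R$ is a domain, $\cK=\Frac(\cO)$, and $v$ satisfies (GC$''$). We first show that (DC) is the only condition imposed by the $u$-direction.

\begin{lemma}\label{lem:trans}
Every element of $\cN(\cH)$ preserves every unfolding of $\cH$. If \textup{(DC)} holds, every unfolding of $\cH$ is an unfolding of $\cF$.
\end{lemma}

\begin{proof}
Let $L$ be the normalized frame of an unfolding. We prove by induction on $m$ that $P'=L^{-1}PL$ is pole-free modulo $(s)^m$, for all $P\in\cN(\cH)$ at once. This is clear for $m=1$. Assume it for $m$.

By \eqref{eq:symbol}, the symbol of $P'$ on $E[s]/(s)^m$ is $\cO[s]$-linear and commutes with the symbols $C_i'$ of $L^{-1}u\nabla_iL$. By flatness, the same holds for $\partial_{s_j}S$. By (GC$''$) and Nakayama's lemma, the $C_i'$ have a cyclic vector over $\cK[s]/(s)^m$, so their commutant is commutative. Using \eqref{eq:symbol} again, we find that
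\[[\partial_{s_j},P']=[P',u^{-1}\partial_{s_j}S]\]
is pole-free modulo $(s)^m$. Hence $P'$ is pole-free modulo $(s)^{m+1}$.

If (DC) holds, then $\Theta\in\cN(\cH)$. For $a,c$ with entries in $R\dbb z_+$, the matrix $\Gamma^{-1}\Gamma'(t+a,c)$ is a frame of an unfolding of $\cH$ in the variables $z$. So $\Gamma'(t+a,c)^{-1}\Theta_0\Gamma'(t+a,c)$ is pole-free. Setting $t=0$ gives \eqref{eq:star} for $\Gamma'$.
\end{proof}

\begin{lemma}\label{lem:pole}
Over $\cK$, and over any differential field containing $\cK$, the (T)-structure $\cH$ has a unique standard unfolding. Suppose that \textup{(IC)} and \textup{(DC)} hold and that $\coker\mu_v$ is free. Then $\cF$ has a maximal unfolding with cyclic vector $v$ if and only if the normalized frame $L$ of this unfolding has coefficients in $\cO$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:flow}, with $\cB=\cD$, and Lemma~\ref{lem:standard}. If a maximal unfolding $\cF'$ exists, then $L$ is the frame of $\Lambda(\cF')$. Conversely, if $L$ has coefficients in $\cO$, it defines a standard unfolding of $\cH$. Complete the $C_i(0)v$ to a basis of $H$ by vectors $\gamma_j$, and pull back along $x=\sum s_j\gamma_j$. The result is maximal, and it is an unfolding of $\cF$ by Lemma~\ref{lem:trans}.
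\end{proof}

\begin{theorem}[Criterion in codimension one]\label{thm:normal}
Let $R$ be a noetherian normal domain, and suppose that \textup{(GC$''$)} holds. Consider the conditions:
\begin{enumerate}[wide,label=\textup{(\alph*)}]
\item \textup{(IC)} and \textup{(DC)} hold and $\coker\mu_v$ is free;
\item $v$ generates $E_\fp$ under $\cN(\cH_\fp)$ for every height one prime $\fp\subset\cO$.
\end{enumerate}
They imply that $\cF$ has a maximal unfolding with cyclic vector $v$. If $\cZ$ is normal, the converse holds. Condition \textup{(b)} is automatic for all but finitely many $\fp$.
\end{theorem}

\begin{proof}
The ring $\cO$ is a noetherian normal domain. So $\cO=\bigcap_\fp\cO_\fp$, each $\cO_\fp$ is a discrete valuation ring, and $\cO_\fp=\cK\cap\hat\cO_\fp$. The derivations extend to $\hat\cO_\fp$ by continuity.

Assume (a) and (b). By Proposition~\ref{prop:flow}, with $\cB=\cN(\cH_\fp)$, and Lemma~\ref{lem:standard}(1), each $\cH_\fp$ has a standard unfolding. By uniqueness over $\Frac(\hat\cO_\fp)$, its normalized frame is the frame $L$ of Lemma~\ref{lem:pole}. So the coefficients of $L$ lie in every $\cO_\fp$, hence in $\cO$, and Lemma~\ref{lem:pole} applies.

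Conversely, let $\cF'$ be a maximal unfolding and let $\cZ$ be normal. Then (a) holds by Theorem~\ref{thm:main} and Lemma~\ref{lem:max}(1). The spectral algebra of $\cF'$ is contained in the commutative ring $\cZ$, hence equal to it. So the base change $\Lambda_\fp$ of $\Lambda(\cF')$ is a standard unfolding of $\cH_\fp$ with spectral algebra $\cZ\otimes\hat\cO_\fp$. This ring is the completion of a one-dimensional normal semilocal ring. It is therefore regular, and satisfies the hypotheses of Lemma~\ref{lem:ext} with $\fj$ generated by $\fp$. By Proposition~\ref{prop:normal}, the algebra $\cB(\Lambda_\fp)$ is almost commutative, and $v$ generates $E_\fp$ under it. It contains $\cD$, so it lies in $\cN(\cH_\fp)$. This proves (b).

Finally, choose monomials $M_1,\dots,M_n$ in the $C_i$ with $\det(M_1v,\dots,M_nv)\neq0$. Then (b) holds at every $\fp$ that does not contain this determinant.
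\end{proof}

The following example shows that (b) is a real obstruction, and that it can appear at any order.

\begin{example}\label{ex:jets}
Let $R=\bbk[\lambda]$, $H=R^2$, $d=1$ and $v=e_1+e_2$. For $N\geq1$ and $\varepsilon\in\{0,1\}$, put
\begin{gather*}
p=\begin{pmatrix}1&\varepsilon\lambda^{N-1}t^N\\0&0\end{pmatrix},\qquad\nabla_1=\partial_t+u^{-1}(1+\lambda p),\\
\Theta=u\big(u\partial_u+\lambda\partial_\lambda+\diag(0,N-1)\big)-t.
\end{gather*}
Then $[\Theta,\nabla_1]=0$ and $[\Theta,r]=u\lambda\partial_\lambda r$. By Lemma~\ref{lem:dict}, we obtain two equivariant F-bundles satisfying (DC), and they agree modulo $(\lambda t)^N$. Both satisfy (IC) and (GC$'$), with $\coker\mu_v$ free. Since $p$ is idempotent, both have $\cZ\simeq\cO\times\cO$ and $\cZ v=E$.

For $\varepsilon=0$, the operator $p$ commutes with $\nabla_1$. So $p\in\cN(\cH)$, and a maximal unfolding exists although (GC) fails.

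For $\varepsilon=1$ there is none. Indeed, the upper right entry of $A$ is $c=\lambda^Nt^{N+1}/(N+1)$, and $Av=tv+x_1e_1$ with $x_1=\lambda t+c$. A maximal unfolding would give $A=\bA(Av)=t+\bA(x_1e_1)$, by Lemma~\ref{lem:max}(1). So $c$ would be a power series in $x_1$ with coefficients in $R$. But over $\bbk(\lambda)$ we have $c=x_1^{N+1}/((N+1)\lambda)+O(x_1^{N+2})$.
\end{example}

\begin{example}\label{ex:node}
Normality of $\cZ$ cannot be dropped from the converse in Theorem~\ref{thm:normal}. Take $R=\bbk$, $v=e_1$, and the maximal F-bundle of the $A_2$ singularity:
\[\bA=x_1+\begin{pmatrix}0&x_2^2/2\\x_2&0\end{pmatrix},\qquad\Theta_0=u^2\partial_u+u\diag(0,1/3).\]
Put $(x_1,x_2)=(t,t^2+s)$, and let $\cF$ be the restriction to $s=0$. Then $\cF$ satisfies (GC$''$) but not (GC$'$), and $\cZ=\cO[y]/(y^2-t^2)$. The Higgs field of its unique maximal unfolding spans the regular ring $\bbk\dbb{t,s}[y]/(y^2-t^2-s)$.

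If (b) held at $\fp=(t)$, this unfolding would have the form $g\cH\dbb s$, with $\cB=\cN(\cH)$. By the formulas in the proof of Proposition~\ref{prop:flow}, conjugation by $g$ would embed the above ring into $\cZ\dbb s$. The embedding would be onto, since that ring is its own commutant. But $\cZ\dbb s$ is not regular.
\end{example}

\section{Application to flag varieties}

In this section we verify (PC) for $X=G/P$, where $G$ is a simply connected complex simple group and $P$ is a proper parabolic subgroup.

\subsection{The $G$-equivariant F-bundles}

Let $h_1,\dots,h_d$ be the equivariant first Chern classes of the fundamental line bundles on $X$, and let $\tilde q_1,\dots,\tilde q_d$ be the corresponding Novikov variables. Put
\[\bbk=\bbC(q_1,\dots,q_d),\qquad R=H_G^*(\pt,\bbk),\qquad H=H_G^*(X,\bbk),\qquad v=1.\]
Let $\star$ be the small equivariant quantum product at $\tilde q_i=q_ie^{t_i}$. The small equivariant F-bundle $\cF^A$ is $\cH=H\dbb{t,u}$ with
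\[\nabla_i=\partial_i+u^{-1}h_i\star,\qquad\Theta=u^2\partial_u+\tfrac u2\deg-c_1^G(X)\star,\]
where $\deg$ is the cohomological degree on $H$. The big quantum product defines a maximal unfolding $\cF^{A,\mathrm{big}}$, by the formulas of \cite[\S4.1]{HLYZZ}. Base change to $H_T^*(\pt,\bbk)$, for a maximal torus $T$, gives the F-bundles considered there.

The divisor classes generate $H$ after localization \cite[\S4.1.1]{HLYZZ}, so (GC$'$) holds. On the other hand, (GC) fails in general. For $\Gr(2,4)$, the non-equivariant relation $h^{\star5}=4qh$ shows that $\det(1,h,\dots,h^{\star5})$ is a nonzero non-unit of $\cO$. So generation fails along a divisor, and $\rK=-4h\star$ does not help.

\begin{lemma}
The spectral algebra of $\cF^{A,\mathrm{big}}$ is regular.
\end{lemma}

\begin{proof}
The ring $H_G^*(X,\bbC)=H_P^*(\pt,\bbC)$ is a polynomial ring on homogeneous generators $y=(y_1,\dots,y_r)$. The $\tilde q_i$ have positive degree. So the map $\bbC[\tilde q,y]\to\QH_G^*(X)$ is surjective by the graded Nakayama lemma, and bijective by comparing Hilbert series. Hence the spectral algebra is isomorphic to $\bbk[y]\dbb t$.
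\end{proof}

Thus all flag varieties fall under Corollary~\ref{cor:regular}, and $1$ generates $E$ under $\cN(\cH)$. We now exhibit generators without using big quantum cohomology.

\subsection{Reconstruction by shift operators}

Let $\cA_G$ be the homology of the affine Grassmannian of $G$, equivariant for $G$ and loop rotation, with the convolution product. We identify the parameter of loop rotation with $u$, up to sign. We use three known results.
\begin{itemize}[leftmargin=3em]
\item[(S1)] $\cA_G$ is a $\bbC[u]$-algebra containing $H_G^*(\pt)$, and $\cA_G/u\cA_G$ is commutative \cite{BFM}.
\item[(S2)] $\cA_G$ acts on $H_G^*(X)[\tilde q^{\pm1},u]$, linearly over $\bbC[\tilde q^{\pm1},u]$. The action extends that of $H_G^*(\pt)$ and commutes with the quantum connection; see \cite{GMP} and \cite[Theorem 1]{CCL}. No completion is needed, because the action is graded and $X$ is Fano.
\item[(S3)] After base change to $H_T^*(\pt)$, the map $b\mapsto(b\cdot1)|_{u=0}$ is Peterson's homomorphism \cite{Chow,CCL}. Its image contains every Schubert class up to a monomial in $\tilde q^{\pm1}$ \cite{LS}.
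\end{itemize}
Substituting $\tilde q_i=q_ie^{t_i}$, we get an action of $\cA_G\otimes\bbk$ on $\cH$. By (S3) and the faithful flatness of $H_T^*(\pt)$ over $H_G^*(\pt)$, every element of $H$ has the form $(b\cdot1)|_{t=u=0}$ with $b\in\cA_G\otimes\bbk$.

\begin{theorem}[Reconstruction for flag varieties]\label{thm:flag}
The algebra $\cA_G\otimes\bbk$ acts through $\cN(\cH)$, and $\cF^A$ satisfies \textup{(PC)} with $\cM=\cH$. Choose $b_1,\dots,b_\ell\in\cA_G\otimes\bbk$ such that the classes $h_i$ and $(b_j\cdot1)|_{t=u=0}$ form an $R$-basis of $H$. Then
\[\exp\Big(u^{-1}\sum_js_jb_j\Big)\cH\dbb s\]
is a maximal unfolding of $\cF^A$, and it is uniquely isomorphic to $\cF^{A,\mathrm{big}}$.
\end{theorem}

\begin{proof}
By (S1), (S2) and \eqref{eq:gens}, the algebra generated by $\cA_G\otimes\bbk$, the $t_i$ and the $u\nabla_i$ is almost commutative. It contains $u\fh'$, so it lies in $\cN_{\fh'}=\cN(\cH)$, by Lemma~\ref{lem:theta}. We have $[\Theta,r]=\frac u2\deg(r)\,r$ for homogeneous $r\in R$. So (DC) holds by Lemma~\ref{lem:dict}(3), and $\Theta\in\cN(\cH)$. Thus $\cN(\cH)$ is a presentation of $\cF^A$, and it satisfies (PC) by Nakayama's lemma.

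By Proposition~\ref{prop:flow}, the displayed lattice is an unfolding of $\cF^A$. It is maximal by the choice of the $b_j$. Since (GC$'$) holds, Theorem~\ref{thm:main}(2) identifies it with $\cF^{A,\mathrm{big}}$.
\end{proof}

The construction takes place over $R$. Base change along $R\to H_T^*(\pt,\bbk)$ and $R\to\bbk$ therefore gives the $T$-equivariant and the non-equivariant big quantum $D$-modules.

\begin{thebibliography}{99}

\bibitem{ABLR} A.~Arsie, A.~Buryak, P.~Lorenzoni and P.~Rossi, \emph{Semisimple flat F-manifolds in higher genus}, arXiv:2001.05599.

\bibitem{Bar} S.~Barannikov, \emph{Quantum periods I. Semi-infinite variations of Hodge structures}, arXiv:math/0006193.

\bibitem{BFM} R.~Bezrukavnikov, M.~Finkelberg and I.~Mirkovi\'c, \emph{Equivariant homology and K-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005).

\bibitem{Bor} H.-J.~Borchers, \emph{\"Uber die Mannigfaltigkeit der interpolierenden Felder zu einer kausalen S-Matrix}, Nuovo Cimento \textbf{15} (1960).

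\bibitem{CCL} K.~F.~Chan, K.~Chan and C.~H.~E.~Lam, \emph{Quantum cohomology, shift operators, and Coulomb branches}, arXiv:2505.23340.

\bibitem{Chow} C.~H.~Chow, \emph{Peterson--Lam--Shimozono's theorem is an affine analogue of quantum Chevalley formula}, arXiv:2110.09985.

\bibitem{DSV} V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{Givental group action on topological field theories and homotopy Batalin--Vilkovisky algebras}, arXiv:1112.1432.

\bibitem{Giv01} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001), no.~23.

\bibitem{Giv15} A.~Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, arXiv:1506.06431.

\bibitem{GMP} E.~Gonz\'alez, C.~Y.~Mak and D.~Pomerleano, \emph{Affine nil-Hecke algebras and quantum cohomology}, arXiv:2202.05785.

\bibitem{HM} C.~Hertling and Yu.~Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, arXiv:math/0207089.

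\bibitem{HLYZZ} T.~Hinault, C.~Li, T.~Y.~Yu, C.~Zhang and S.~Zhang, \emph{Unfolding of equivariant F-bundles and application to the mirror symmetry of flag varieties}, arXiv:2505.09950, version of May 2025.

\bibitem{Iri08} H.~Iritani, \emph{Quantum $D$-modules and generalized mirror transformations}, arXiv:math/0411111.

\bibitem{Iri17} H.~Iritani, \emph{Shift operators and toric mirror theorem}, arXiv:1411.6840.

\bibitem{Iri17b} H.~Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, arXiv:1503.02919.

\bibitem{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem{LS} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010).

\bibitem{LLYZ} C.~Li, Z.~Liu, T.~Y.~Yu and C.~Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.

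\bibitem{Mic} A.~Micali, \emph{Sur les alg\`ebres universelles}, Ann. Inst. Fourier \textbf{14} (1964).

\bibitem{Pop} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem{Rei} T.~Reichelt, \emph{A construction of Frobenius manifolds with logarithmic poles and applications}, Comm. Math. Phys. \textbf{287} (2009).

\bibitem{Sab} C.~Sabbah, \emph{Integrable deformations and degenerations of some irregular singularities}, arXiv:1711.08514.

\end{thebibliography}

\end{document}
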